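\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\fA}{\mathfrak A}
\newcommand{\hG}{\widehat G}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A realization theorem for scalar subelliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
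\begin{abstract}
We prove that every class in $K_0(M)$, for a closed oriented manifold $M$ of odd dimension at least three, is the class of a scalar subelliptic differential operator.
In even dimensions there is an obstruction, the product of the Euler characteristic of $M$ and the multiplicity of the class.
We show that it is the only one, except possibly on manifolds of dimension $4k$ that have one nowhere vanishing vector field but not two independent ones.
On contact manifolds the operators can be chosen Heisenberg elliptic, and we prove an equivariant version for finite groups.
The proof places a matrix symbol inside a scalar symbol by translations in phase space, and then approximates it by a differential operator.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An index theorem computes the $K$-homology class of a given operator.
This paper takes up the converse question for a single differential equation in a single unknown function: which classes occur?

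\subsection{The realization problem}
Let $M$ be a closed connected oriented manifold of dimension $n\ge3$.
Elliptic pseudodifferential operators between vector bundles account for all of $K_0(M)$ \cite{At69,Ka88}.
Elliptic differential operators are subject to two classical restrictions \cite[Section~9]{AS3}.
A scalar operator has class zero, and if $n$ is odd the class of any system is torsion.

Neither restriction holds for hypoelliptic operators.
Van Erp \cite{vE10} computed the index of the scalar operators $\Delta_H+i\gamma T$ on a contact manifold, and it need not vanish.
Baum and van Erp \cite{BvE14} identified the class of every Heisenberg elliptic operator.
Gorokhovsky and van Erp found a local index formula \cite{GvE20} and, recently, a fixed-point formula for compact group actions \cite{GvE26}.
Beyond contact manifolds there are the $K$-theoretic index theorems of Goffeng and Kuzmin \cite{GK22} and Mohsen \cite{Mo22}.

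Less is known about the values these formulas take on differential operators.
The class of $\Delta_H+i\gamma T$ is built from winding classes of $\gamma$ in $H^1(M;\ZZ)$, so it vanishes on simply connected manifolds.
Mohsen \cite{Mo22} gives examples of nonzero index on manifolds fibered over the circle.
Goffeng and Helffer \cite{GH24} ask for differential operators with nontrivial index theory beyond the contact case, and exhibit many sub-Laplacians whose index theory is trivial.

We show that scalar operators are far richer than these examples suggest, and that $M$ need not carry a contact structure or any other given geometry.

\subsection{The main theorem}
Write $\Psi^m$ for the pseudodifferential operators of order $m$ and type $(1,0)$.
An arbitrary operator \emph{has order $m$} if it is bounded from the Sobolev space $H^t$ to $H^{t-m}$ for all real $t$.

\begin{definition}\label{def:sub}
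A scalar pseudodifferential operator $P$ is \emph{strongly subelliptic} if for some $\delta>0$ there is an operator $E$ of order $-\delta$ such that $PE-1$ and $EP-1$ are smoothing, and $[P,A]E$ and $E[P,A]$ have order $-\delta$ for every $A\in\Psi^0$.
\end{definition}

Such an operator and its adjoint are hypoelliptic and Fredholm.
The bounded transform $P(1+P^*P)^{-1/2}$ defines a class $[P]\in K_0(M)$ (Lemma~\ref{lem:class}).
The \emph{multiplicity} $\mu(\kappa)$ of $\kappa\in K_0(M)$ is its image in $K_0(M,M\setminus\{x\})$.
It is an integer if $n$ is even, and zero if $n$ is odd.

\begin{theorem}\label{thm:main}
Let $M$ be a closed connected oriented manifold of dimension $n\ge 3$, and let $\kappa\in K_0(M)$.
\begin{enumerate}
\item[(a)] If $\kappa$ is the class of a strongly subelliptic scalar operator, then
\[ \mu(\kappa)\,\chi(M)=0. \]
\item[(b)] If $\mu(\kappa)=0$, or if $M$ has two everywhere independent vector fields, then $\kappa$ is the class of a strongly subelliptic scalar differential operator.
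\end{enumerate}
In particular, if $n$ is odd, every element of $K_0(M)$ is the class of a scalar differential operator.
\end{theorem}

The theorem leaves one case undecided: $\mu(\kappa)\neq0$, $\chi(M)=0$, and $M$ does not have two independent vector fields.
By theorems of Thomas and Atiyah \cite{Th69,At70} this requires that $4$ divide $n$ and, if $n>4$, that the signature be $2$ modulo $4$.
On every other manifold, the condition in (a) is necessary and sufficient.

Elliptic $r\times r$ systems of pseudodifferential operators satisfy the same condition (Proposition~\ref{prop:euler}).
So, outside the undecided case, each such system can be replaced by one scalar differential equation with the same class, and hence with the same twisted and higher indices.
For example, the Dirac class is scalar on $T^4$ and on $S^3\times S^3$, but not on $S^4$ or on a K3 surface.

In the setting of \cite{GvE26} we obtain the following.

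\begin{theorem}\label{thm:contact}
Let a finite group $G$ act effectively on a closed connected contact manifold $M$ of dimension at least $3$, preserving the contact form.
Assume that no involution in $G$ has a circle as a component of its fixed-point set.
Then every element of $K_0^G(M)$ is the class of a $G$-invariant scalar Heisenberg elliptic differential operator.
\end{theorem}

Thus, for these actions, scalar differential operators produce all the characters that occur in the fixed-point formula of \cite{GvE26}.
For trivial $G$ and $n\ge5$, operators of order four suffice (Proposition~\ref{prop:four}).

\subsection{Matrices inside scalar symbols}
Take vector fields $V_1,\dots,V_s$ and a covector that annihilates them but does not annihilate all their brackets.
At frequency $\lambda$ in this direction, the operators $\lambda^{-1/2}V_j$ satisfy canonical commutation relations.
Their exponentials act as translations of a phase space $\RR^s$.
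Copies of a bounded region that are translated far apart are almost orthogonal, and can serve as the components of a vector-valued function.
This turns a matrix symbol into a scalar symbol.

The argument needs only that the bracket form is nonzero. Its rank may vary.
This condition is weak enough to be met near the relevant skeleton of any oriented manifold.

\subsection{Parity}
A differential operator involves only integer powers of $\lambda$, so its symbol is an even function on $\RR^s$.
There is also a relation between its symbols at opposite covectors.
We show that the second constraint disappears in norm approximation, because the harmonic oscillator is strictly positive.
The first constraint remains.
It is harmless in $K$-theory when the $V_j$ span an oriented bundle of even rank.
This is why we use one transverse direction in odd dimensions and two in even dimensions.

\subsection{The proof}
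We represent $\kappa$ by an elliptic system whose symbol differs from the identity only near the graph of a $1$-form.
We contract this symbol to the scale $\lambda^{1/2}$, make it scalar, and approximate it by a differential operator divided by a positive weight.
None of these steps changes the class.

Several of the tools have known models.
The calculus of Section~\ref{sec:calculus} is a version of Boutet de Monvel's Hermite calculus \cite{Bo74}, written with the Weyl functional calculus \cite{Ta68}.
The use of a small parameter in a calculus of type $(\frac12,\frac12)$ follows H\"ormander \cite{Ho79}.
Section~\ref{sec:scalar} is an explicit counterpart of stability theorems for $C^*$-algebras \cite{HR98,HRW07}.

\subsection{Outline of the paper}
Section~\ref{sec:classes} constructs the class $[P]$ and proves the obstruction.
Section~\ref{sec:calculus} sets up the calculus.
Section~\ref{sec:differential} passes from scalar symbols to differential operators, Section~\ref{sec:scalar} from matrix symbols to scalar symbols, and Section~\ref{sec:symbols} from $K$-homology classes to matrix symbols.
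The theorems are proved in Section~\ref{sec:proof}.

\section{$K$-homology classes}\label{sec:classes}

Throughout, a finite group $G$ acts on $M$, preserving the orientation and a Riemannian metric.
For Theorem~\ref{thm:main} it is trivial.
Let $\Lambda=(1+\Delta)^{1/2}$, so that the even powers of $\Lambda$ are differential operators.
Fix a continuous equivariant quantization $\Op:C^\infty(S^*M)\to\Psi^0$ with $\Op(1)=1$.

\subsection{Pseudolocal operators}
Let $W$ be a finite-dimensional unitary representation of $G$.
A bounded operator on $L^2\otimes W$ is \emph{pseudolocal} if it commutes with $C(M)$ modulo compact operators.
An invariant pseudolocal Fredholm operator $T$ has a class $[T]\in K_0^G(M)$.
The class is additive under composition, and is unchanged by compact perturbations and norm continuous homotopies.

For bounded operators $S$ and $S'$ going in opposite directions, $1+SS'$ is Fredholm if and only if $1+S'S$ is.
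If they are equivariant and pseudolocal, then
\begin{equation}\label{eq:swap}
[1+SS']=[1+S'S].
\end{equation}
Indeed, these operators are the two Schur complements of $\left(\begin{smallmatrix}1&S\\-S'&1\end{smallmatrix}\right)$.

\subsection{The class of a subelliptic operator}

\begin{lemma}\label{lem:class}
Let $P$ be strongly subelliptic.
Then $P$ and $P^*$ are hypoelliptic, and
\[ D=\begin{pmatrix}0&P^*\\P&0\end{pmatrix} \]
is essentially self-adjoint on smooth functions, with compact resolvent.
If $\phi$ is a symbol of order zero on $\RR$ and $A\in\Psi^0$, then $[\phi(D),A]$ is compact.
\end{lemma}
\begin{proof}
The adjoint $P^*$ is strongly subelliptic, with parametrix $E^*$.
If $f_1,f_2$ are cutoff functions with $f_2=1$ near $\supp f_1$, then modulo smooth functions
\[ f_1\psi=Ef_1P\psi+E[P,f_1]f_2\psi. \]
Where $P\psi$ is smooth, this raises the regularity of $\psi$ by $\delta$. Iteration gives hypoellipticity.

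The maximal $L^2$ domain of $P$ is $EL^2+C^\infty\subset H^\delta$, and $C^\infty$ is dense in it for the graph norm.
The same is true for $P^*$. This proves the statements about $D$.

Let $d$ be a positive upper bound for the order of $P$, with $d>\delta$, and put $\eta=\delta/d$ and $\ang D=(1+D^2)^{1/2}$.
Interpolating $H^d\subset\Dom D$ gives $H^\delta\subset\Dom\ang D^\eta$.
Hence $\ang D^\eta[D,A]\ang D^{-1}$ is bounded.
Apply this to $A^*$, take adjoints and interpolate. We find that
\[ \ang D^{-\sigma}[D,A]\ang D^{-\sigma},\qquad \sigma=\tfrac12(1-\eta), \]
is bounded.
The Helffer--Sj\"ostrand formula expresses $[\phi(D),A]$ as a constant times
\[ \int_\CC \bar\partial\tilde\phi(z)\,(D-z)^{-1}[D,A](D-z)^{-1}\,d^2z, \]
where $\tilde\phi$ is an almost analytic extension, supported in $|\operatorname{Im}z|\le 2\ang{\operatorname{Re}z}$, with $|\bar\partial\tilde\phi|\le C\ang z^{-3}|\operatorname{Im}z|^2$.
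The integrand is compact and has norm $O(\ang z^{2\sigma-3})$, which is integrable.
This bound also justifies the formula for $\phi$, by truncation to compact support.
\end{proof}

So $P(1+P^*P)^{-1/2}$ is a pseudolocal Fredholm operator, and $[P]$ is defined to be its class.
The class can also be computed with other weights.

\begin{lemma}\label{lem:weight}
Let $P$ and $L$ be invariant and strongly subelliptic, with $L=L^*\ge1$ and $\Dom P^*P=\Dom L^2$.
Then $PL^{-1}$ is a pseudolocal Fredholm operator, and $[PL^{-1}]=[P]$.
\end{lemma}
\begin{proof}
Put $\ang P=(1+P^*P)^{1/2}$.
By the three lines theorem, $\ang P^zL^{-z}$ is a holomorphic family of bounded operators on $|\operatorname{Re}z|<2$, with inverse $L^z\ang P^{-z}$.
It is pseudolocal for imaginary $z$ by Lemma~\ref{lem:class}.
The identity theorem, applied to commutators in the Calkin algebra, shows that it is pseudolocal for all $z$.
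The path $0\le z\le1$ gives $[\ang PL^{-1}]=0$.
Finally, $PL^{-1}=(P\ang P^{-1})(\ang PL^{-1})$.
\end{proof}

\subsection{The Euler obstruction}

\begin{proposition}\label{prop:euler}
Let $T$ be a Fredholm operator on $L^2\otimes\CC^r$ that commutes modulo compact operators with all scalar $A\in\Psi^0$.
Then $\mu([T])\chi(M)=0$.
\end{proposition}
\begin{proof}
For a smooth matrix projection $p$ on $S^*M$, the operator $\Op(p)T+1-\Op(p)$ is Fredholm.
Its index defines a homomorphism $K^0(S^*M)\to\ZZ$.
On classes pulled back from $M$ this is the index pairing with $[T]$.

Assume $\chi(M)\neq0$, so that $n$ is even.
Let $\beta\in K^0(M)$ be the Bott class of an embedded ball.
Its pairing with $[T]$ is $\pm\mu([T])$.
The Chern character of $\beta$ is a rational multiple of the Euler class, which pulls back to zero on $S^*M$.
So the pullback of $\beta$ is torsion, and the pairing vanishes.
\end{proof}

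\section{A Weyl calculus for vector fields}\label{sec:calculus}

Let $G$ act orthogonally on $\RR^s$, and let $\zeta\mapsto\sum\zeta_jV_j$ be an equivariant linear map from $\RR^s$ to the real vector fields on $M$.
No bracket or rank condition is assumed.
Define symmetric operators
\[ X_j=-i(V_j+\tfrac12\operatorname{div}V_j),\qquad B_j=\Lambda^{-1/4}X_j\Lambda^{-1/4},\qquad A_j=\Lambda^{-1/2}X_j\Lambda^{-1/2} \]
of orders $1$, $\frac12$ and $0$.
On $S^*M$, the symbol of $A_j$ is $a_j(\xi)=\xi(V_j)$. We put $\Sigma=\{a=0\}$.

Let $\omega_{jk}\in C^\infty(S^*M)$ be the symbol of the order zero operator $i[B_j,B_k]$.
The matrix $\omega$ is real and skew, and $\omega(-\xi)=-\omega(\xi)$.
On $\Sigma$ we have
\begin{equation}\label{eq:omega}
\omega_{jk}(\xi)=\xi([V_j,V_k]).
\end{equation}

\subsection{The symbol algebra}
Let $\cS$ be the space of smooth functions $u(\xi,y)$ on $S^*M$ with values in the Schwartz functions on $\RR^s$. Write
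\[ u(\xi,y)=\int\hat u(\xi,\zeta)e^{i\zeta y}\,d\zeta,\qquad |u|_1=\int\sup_\xi|\hat u(\xi,\zeta)|\,d\zeta. \]
The \emph{base support} of $u$ is its support in the variable $\xi$.
The Moyal product $\#$ is taken pointwise in $\xi$ and is determined by
\[ e^{i\zeta y}\#e^{i\zeta'y}=e^{\frac i2\omega(\zeta,\zeta')}e^{i(\zeta+\zeta')y},
\qquad\text{so that}\qquad
y_j\#u=y_ju-\frac i2\sum_k\omega_{jk}\frac{\partial u}{\partial y_k}. \]
We write $\#_\eps$ for the product with $\eps^2\omega$ in place of $\omega$.
The group
\[ \hG=G\times\{\pm1\} \]
acts on $(\cS,\#)$ by automorphisms, with $-1$ acting by $(\xi,y)\mapsto(\xi,-y)$.

Let $\fA$ be the enveloping $C^*$-algebra of the $|\cdot|_1$-completion of $\cS$.
An irreducible representation $\pi$ of $\fA$ lies over a point $\xi$ and has the form
\[ \pi(u)=\int\hat u(\xi,\zeta)e^{i\zeta b}\,d\zeta,\qquad [b_j,b_k]=-i\omega_{jk}(\xi). \]
By the Stone--von Neumann theorem it acts on $L^2(\RR^p)$, where $\pm i\lambda_1,\dots,\pm i\lambda_p$ are the nonzero eigenvalues of $\omega(\xi)$.
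After an orthogonal change of coordinates in $\RR^s$, the $b_j$ are the operators $\sqrt{\lambda_\nu}\,t_\nu$ and $-i\sqrt{\lambda_\nu}\,\partial/\partial t_\nu$, together with $s-2p$ real scalars.

\subsection{Quantization}
Fix $\tau\ge0$ and let
\[ C_j=\eps B_j+\tau A_j,\qquad 0\le\eps\le1. \]
We mostly use $C=B$. The full family is needed in Section~\ref{sec:symbols}.
For $u\in\cS$ put
\[ u(C)=\int\Op(\hat u(\cdot,\zeta))\,e^{i\zeta C}\,d\zeta. \]
We write $\equiv$ for equality modulo operators of order $-\frac12$, with bounds uniform in $\eps$.

\begin{proposition}\label{prop:calculus}
Let $u,v\in\cS$ and $c\in C^\infty(S^*M)$.
\begin{enumerate}
\item[(a)] $\Op(c)u(C)\equiv u(C)\Op(c)\equiv(cu)(C)$.
\item[(b)] $u(C)^*\equiv\bar u(C)$ and $u(C)v(C)\equiv(u\#_\eps v)(C)$.
\item[(c)] $C_{j_1}\cdots C_{j_k}u(C)\equiv(y_{j_1}\#_\eps\cdots\#_\eps y_{j_k}\#_\eps u)(C)$.
\item[(d)] $u(C)\equiv u'(\eps B)$, where $u'(\xi,y)=u(\xi,y+\tau a(\xi))$.
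\end{enumerate}
\end{proposition}
\begin{proof}
A symmetric element of $\Psi^1$ generates a unitary group that preserves every $H^t$.
Put $U_\zeta=e^{i\zeta C}$.
A commutator with $C_j$ lowers the order by $\frac12$.
Duhamel's formula for $[\Lambda^t,U_\zeta]$ and induction in steps of $\frac12$ show that the norm of $U_\zeta$ on $H^t$ grows polynomially in $\zeta$.
Duality and interpolation extend this to all real $t$.

For $Q\in\Psi^m$, Taylor's formula gives
\[ U_\zeta QU_{-\zeta}=\sum_{k<K}\frac1{k!}\ad(i\zeta C)^kQ+R_K(\zeta), \]
with $R_K$ of order $m-K/2$ and polynomially bounded.
As $K$ is arbitrary, $U_\zeta QU_{-\zeta}-Q$ is a polynomially bounded family in $\Psi^{m-1/2}$.
This proves (a) and the formula for the adjoint.

Let $Z,Z'\in\Psi^{1/2}$ be symmetric, with $i[Z,Z']\equiv\Op(\sigma)$.
The unitary $F(t)=e^{itZ}e^{itZ'}e^{-it(Z+Z')}$ satisfies
\[ F'(t)F(t)^{-1}=e^{itZ}\bigl(iZ-e^{itZ'}iZe^{-itZ'}\bigr)e^{-itZ}\equiv it\Op(\sigma). \]
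Differentiating $\Op(e^{-it^2\sigma/2})F(t)$ shows that $F(1)\equiv\Op(e^{i\sigma/2})$.
Take $Z=\zeta C$ and $Z'=\zeta'C$. The errors are polynomially bounded in $(\zeta,\zeta')$, and integration gives (b).
Take $Z=\tau\zeta A$ and $Z'=\eps\zeta B$. Then $\sigma=0$ and $e^{iZ}\equiv\Op(e^{i\tau\zeta a})$, which gives (d).

For (c), note that
\[ \frac{\partial U_\zeta}{\partial\zeta_j}=i\int_0^1U_{t\zeta}C_jU_{-t\zeta}\,dt\;U_\zeta=i\bigl(C_j+K_j(\zeta)\bigr)U_\zeta, \]
where $K_j=-\frac{\eps^2}2\sum_k\Op(\omega_{jk})\zeta_k$ modulo $\Psi^{-1/2}$.
Differentiating again shows that all $\zeta$-derivatives of this remainder are polynomially bounded in $\Psi^{-1/2}$.
If $Q(\zeta)$ is a Schwartz function with values in $\Psi^m$, integration by parts gives the exact identity
\[ C_j\int Q\,U_\zeta\,d\zeta=\int\Bigl(i\frac{\partial Q}{\partial\zeta_j}-QK_j+[C_j,Q]\Bigr)U_\zeta\,d\zeta. \]
The new amplitude is again Schwartz with values in $\Psi^m$.
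On principal symbols the operation is $y_j\#_\eps$. Iteration proves (c).
\end{proof}

The essential norm of $\Op(c)$ is $\sup|c|$.
Approximating $\hat u$ by step functions of $\zeta$, we get
\begin{equation}\label{eq:L1}
\|u(C)\|_{\mathrm{ess}}\le|u|_1.
\end{equation}
So $u\mapsto u(B)$ extends to a $*$-homomorphism $\rho$ from $\fA$ to the Calkin algebra.

Since $A_j\equiv\Lambda^{-1/2}B_j$, part (c) shows that $\rho(a_ju)=0$.
The $a_j$ generate a dense subideal of the continuous functions vanishing on $\Sigma$. Therefore
\begin{equation}\label{eq:Sigma}
\rho(u)=0\quad\text{if $u$ vanishes on }\Sigma\times\RR^s.
\end{equation}

\subsection{Polynomials}
For a word $I=(j_1,\dots,j_k)$ put $|I|=k$ and $B^I=B_{j_1}\cdots B_{j_k}$. Define
\[ \cP^{m,k}=\sum_{|I|\le k}\Psi^mB^I,\qquad H^{t,k}=\{\psi: B^I\psi\in H^t\text{ for all }|I|\le k\}. \]
Because $[B_j,\Psi^m]\subset\Psi^{m-1/2}$, the classes $\cP^{m,k}$ are closed under adjoints, both indices add under composition, and
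\[ [\Psi^{m'},\cP^{m,k}]\subset\cP^{m+m'-1/2,k},\qquad \cP^{m-1/2,k}\subset\cP^{m,k-1}\quad(k\ge1). \]
It follows that $\cP^{m,k}$ maps $H^{t,j+k}$ to $H^{t-m,j}$, and that $\Lambda^t:H^{t,k}\to H^{0,k}$ is an isomorphism.

A \emph{polynomial} is a finite formal sum $q=\sum q_Iy^I$ over words, with $q_I\in C^\infty(S^*M)$.
We put $q(B)=\sum\Op(q_I)B^I$ and $\pi(q)=\sum q_I(\xi)b^I$, and define $q\#u$ in the same way.
The basic example is $h=\sum y_j^2$.

\begin{lemma}\label{lem:domain}
For $k\ge0$, the space $H^{0,k}$ is the domain of $(1+h(B))^{k/2}$.
\end{lemma}
\begin{proof}
We have $\sum_{|I|=k}(B^I)^*B^I-h(B)^k\in\cP^{0,2k-1}$.
So for smooth $\psi$,
\[ \Bigl|\sum_{|I|=k}\|B^I\psi\|^2-\ang{h(B)^k\psi,\psi}\Bigr|\le c\,\|\psi\|_{0,k}\|\psi\|_{0,k-1}. \]
By induction the two norms are equivalent on $C^\infty$.
Friedrichs mollifiers show that $C^\infty$ is dense in $H^{0,k}$.
It is a core for all powers of $h(B)\in\Psi^1$, because it is invariant under $e^{ith(B)}$.
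\end{proof}

Let $H^{0,-k}$ be the dual of $H^{0,k}$. Then $\cP^{0,k}$ maps $H^{0,j}$ to $H^{0,j-k}$ for every integer $j$.
A \emph{weight} is a polynomial
\[ w=1+(h/R)^{2l},\qquad R>0,\quad l\ge1. \]
Its degree is $4l$, and $w(B):H^{0,j+4l}\to H^{0,j}$ is an isomorphism.

\begin{lemma}\label{lem:transfer}
Let $w$ be a weight, $q$ a polynomial of lower degree, and $u\in\cS$. Then
\[ \|q(B)w(B)^{-1}-u(B)\|_{\mathrm{ess}}\le\sup_\pi\|\pi(q)\pi(w)^{-1}-\pi(u)\|. \]
\end{lemma}
\begin{proof}
Call the operator on the left $T$, and the supremum $c$.
For $v\in\cS$, Proposition~\ref{prop:calculus} gives, in the Calkin algebra,
\[ T\rho(w\#v)=\rho(q\#v-u\#w\#v). \]
The right-hand side has norm at most $c\,\|w\#v\|_\fA$.

The right ideal $w\#\cS$ is dense in $\fA$.
Otherwise a pure state would annihilate it, and $\pi(w)\pi(\cS)L^2(\RR^p)$ would fail to span a dense subspace for some $\pi$.
But this set contains all Hermite functions.
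Hence $\|T\rho(e)\|\le c\|e\|$ for every $e\in\fA$.

Take $e_t=\exp(-t|y|^2)$, for which $|e_t|_1=1$.
From $\|(1-e^{i\zeta B})\psi\|\le\|\zeta B\psi\|$ we get
\[ \|(1-e_t(B))\psi\|\le c'\sqrt t\,\|\psi\|_{0,1}. \]
The adjoint $T^*$ maps $L^2$ to $H^{0,1}$, so $Te_t(B)\to T$ in norm as $t\to0$.
\end{proof}

\section{Differential operators}\label{sec:differential}

\subsection{Subellipticity}

\begin{lemma}\label{lem:subelliptic}
Let $P\in\cP^{K,k}$ with $K>0$. Assume that $P$ and $P^*$ are Fredholm from $H^{K,k}$ to $L^2$.
Then $P$ is strongly subelliptic, and its parametrix maps $H^t$ to $H^{t+K,k}$ for all $t$.
\end{lemma}
\begin{proof}
The difference $\Lambda^tP\Lambda^{-t}-P\in\cP^{K-1/2,k}$ is compact from $H^{K,k}$ to $L^2$.
So $P:H^{t+K,k}\to H^t$ is Fredholm, with index independent of $t$.
As $t$ decreases, the kernel can only grow and the annihilator of the range can only shrink.
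Both are therefore independent of $t$ and consist of smooth functions.

The generalized inverse $E$ then maps $H^t$ to $H^{t+K,k}$, and inverts $P$ up to smoothing projections.
For $A\in\Psi^0$ we have $[P,A]\in\cP^{K-1/2,k}$, so $[P,A]E$ has order $-\frac12$.
The same argument applies to $P^*$, whose generalized inverse is $E^*$.
Taking adjoints shows that $E[P,A]$ has order $-\frac12$.
\end{proof}

\begin{definition}
A polynomial $q=\sum q_Iy^I$ is \emph{differential} if it contains only words of even length, and for $|I|=2j$ the coefficient $q_I$ is the restriction of a fiberwise polynomial on $T^*M$ with $q_I(-\xi)=(-1)^jq_I(\xi)$.
\end{definition}

Differential polynomials form a $G$-invariant algebra that contains all weights.

\begin{proposition}\label{prop:operator}
Let $w$ be a weight and $q$ a $G$-invariant differential polynomial of lower degree.
Assume that $T=1+q(B)w(B)^{-1}$ is Fredholm.
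Then $T$ is pseudolocal, and there is an invariant strongly subelliptic scalar differential operator $P$ with $[P]=[T]$.
\end{proposition}
\begin{proof}
Put $p=w+q$ and $k=\deg w$.
For a large even integer $K$, each function $|\xi|^{K-j}p_I(\xi/|\xi|)$ with $|I|=2j$ is a homogeneous polynomial.
Choose a differential operator $P_I$ with this principal symbol, and let $P$ be the average over $G$ of $\sum P_IX^I$.
Since $X_j-\Lambda^{1/2}B_j\in\Psi^0$,
\begin{equation}\label{eq:P}
P-p(B)\Lambda^K\in\cP^{K-1/2,k}.
\end{equation}
So $P:H^{K,k}\to L^2$ is Fredholm.

To treat the adjoint, put $J=w(B)^{1/k}$ and $T_j=1+J^{-j}q(B)J^{j-k}$.
The operator $S_j=J^{-j}q(B)J^{j+1-k}$ is bounded, and
\[ T_j=1+S_jJ^{-1},\qquad T_{j+1}=1+J^{-1}S_j. \]
As $T_0=T$ is Fredholm, so is $T_k$, and hence so is $T_k^*=p(B)^*w(B)^{-1}$.
Thus $P^*:H^{K,k}\to L^2$ is Fredholm.
Lemma~\ref{lem:subelliptic} applies to $P$ and $P^*$.
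It also applies to $L=\Lambda^{K/2}w(B)\Lambda^{K/2}\ge1$, which satisfies \eqref{eq:P} with $q=0$.
All three operators have domain $H^{K,k}$.

We claim that $\Dom P^*P=H^{2K,2k}$. One inclusion is clear.
For the other, suppose $P\psi\in H^{K,k}$. The parametrix gives $\psi'=\Lambda^{2K}\psi\in H^{0,k}$.
By \eqref{eq:P},
\[ w(B)\psi'=\Lambda^KP\psi+Q\psi',\qquad Q\in\cP^{0,k-1}. \]
If $\psi'\in H^{0,k+j}$ with $j<k$, the right-hand side lies in $H^{0,j+1}$, so $\psi'\in H^{0,k+j+1}$.
This proves the claim, and in the same way $\Dom L^2=H^{2K,2k}$.

Lemma~\ref{lem:weight} gives $[P]=[PL^{-1}]$, and $PL^{-1}-T$ is compact by \eqref{eq:P}.
\end{proof}

\subsection{Approximation}
Fix a real vector field $Z$, and put
\[ \ell(\xi)=\xi(Z),\qquad \Omega=\{\xi\in S^*M:\ell(\xi)>0,\ \omega(\xi)\neq0\}. \]

\begin{proposition}\label{prop:approx}
Let $u\in\cS$ be $\hG$-invariant, with base support in $\Omega$, and let $\delta>0$.
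There are a weight $w$ and a $G$-invariant differential polynomial $q$ of lower degree such that
\[ \|q(B)w(B)^{-1}-u(B)\|_{\mathrm{ess}}<\delta. \]
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:transfer} we may work in the irreducible representations of $\fA$.
We omit $\pi$ from the notation, and all estimates below are uniform in $\pi$.
Averaging $q$ over $G$ at the end preserves the estimate.

The operator $h$ is a harmonic oscillator plus a nonnegative constant, and $h\ge\|\omega(\xi)\|$.
Let $\Pi_R$ be its spectral projection for $[0,R]$.
Each $b_j$ is a combination of scalars and of creation and annihilation operators.
These shift the spectrum of $h$ by at most $c=2\sup\|\omega\|$.
Also $\|\zeta b\,\psi\|\le|\zeta|\,\|h^{1/2}\psi\|$. Therefore
\begin{equation}\label{eq:entire}
\|(\zeta b)^j\Pi_R\|\le|\zeta|^j(R+jc)^{j/2},\qquad \|b^I\Pi_R\|\le(R+|I|c)^{|I|/2}.
\end{equation}
Since $uh$ is bounded, we can fix $R$ with $\|u(1-\Pi_{R/2})\|<\delta/4$.

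\emph{Taylor expansion.}
Truncate $u=\int\hat u\,e^{i\zeta b}d\zeta$ to a large ball in $\zeta$, and replace the exponential by a Taylor polynomial.
By \eqref{eq:entire}, the Taylor series converges on the range of $\Pi_{2R}$, uniformly for bounded $\zeta$.
This gives a polynomial $q_1$ with $\|(q_1-u)\Pi_{2R}\|<\delta/4$.
Its coefficients are supported in the base support $F$ of $u$.
It contains only words of even length, because $\hat u$ is even in $\zeta$.

\emph{Opposite covectors.}
The sets $F$ and $-F$ are disjoint. Define
\[ q_2=\sum_I\bigl(q_{1,I}(\xi)+(-1)^{|I|/2}q_{1,I}(-\xi)\bigr)y^I. \]
This equals $q_1$ away from $-F$, and its coefficients have the parities of a differential polynomial.

There are constants $0<c_1<c_2$ such that, on the range of $\Pi_{2R}$, the spectrum of $\ell h$ lies in $[c_1,c_2]$ over $F$ and in $[-c_2,-c_1]$ over $-F$.
Choose a polynomial $g$ in one variable that is close to $1$ on the first interval and close to $0$ on the second.
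For a good enough choice, $q_3=q_2\,g(\ell h)$ satisfies $\|(q_3-u)\Pi_{2R}\|<\delta/4$.
The polynomial $\ell h$ is differential, so the coefficients of $q_3$ still have the right parities.
Approximate them uniformly by fiberwise polynomials of the same parities.
By \eqref{eq:entire} we obtain a differential polynomial $q$ with
\[ \|(q-u)\Pi_{2R}\|<\delta/4. \]

\emph{The weight.}
With $q$ fixed, let $w=1+(h/R)^{2l}$ and write
\[ qw^{-1}-u=(q-u)\Pi_{2R}w^{-1}+(q-u)(1-\Pi_{2R})w^{-1}+u(w^{-1}-1). \]
The first term has norm less than $\delta/4$.
The norm of the second is at most
\[ \sum_{i\ge1}2^{-2li}\,\|(q-u)\Pi_{2^{i+1}R}\|, \]
which tends to $0$ as $l\to\infty$ by \eqref{eq:entire}.
The third has norm at most $2^{-2l}\|u\|+\delta/4$.
It remains to take $l$ large.
\end{proof}

\section{From systems to scalar symbols}\label{sec:scalar}

Call $\xi\in S^*M$ \emph{regular} if its stabilizer $\hG_\xi=G_\xi\times\{\pm1\}$ acts faithfully on $\RR^s/\ker\omega(\xi)$.
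This is an open condition.
For trivial $G$ it says that $\omega(\xi)\ne0$.

\begin{proposition}\label{prop:scalar}
Let $W$ be a finite-dimensional unitary representation of $\hG$.
Let $u\in\cS\otimes\End W$ be $\hG$-invariant, with base support $F$ consisting of regular points, and assume that $1+u(B)$ is Fredholm.
Then there is a scalar $\hG$-invariant $u'\in\cS$, with base support in $F$, such that $1+u'(B)$ is Fredholm and
\[ [1+u'(B)]=[1+u(B)]\in K_0^G(M). \]
\end{proposition}
\begin{proof}
Extending $u$ by zero, we may assume $W=\ell^2(\hG)\otimes\CC^r$.

For $\xi_0\in F$ choose $\zeta\in\RR^s$ with $\omega(\xi_0)(g\zeta-\zeta)\ne0$ for all $g\neq1$ in $\hG_{\xi_0}$.
Taking $g=-1$ shows that $\omega(\xi_0)\zeta\ne0$.
These inequalities persist on a neighborhood of $\xi_0$, which we take disjoint from its translates by elements outside $\hG_{\xi_0}$.
By compactness there are finitely many real functions $\phi_\nu\in C^\infty(S^*M)$ and vectors $\zeta_\nu$ such that $\sum\phi_\nu^2=1$ on $F$ and
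\begin{align}
\omega\zeta_\nu&\ne0\quad\text{on }\supp\phi_\nu,\label{eq:far1}\\
\omega(g\zeta_\nu-\zeta_\nu)&\neq0\quad\text{on }\supp\phi_\nu\cap g\supp\phi_\nu,\quad g\neq1.\label{eq:far2}
\end{align}
Choose distinct positive integers $m(\nu,j)$, $1\le j\le r$, and for $t>0$ put
\[ S_j=\sum_\nu\phi_\nu(\xi)\exp\bigl(i\,t^{m(\nu,j)}\zeta_\nu y\bigr). \]
The row $S=(g\cdot S_j)_{g,j}$ is an invariant function with values in $\operatorname{Hom}(W,\CC)$.
Its entries are multipliers of $(\cS,\#)$.

Expand the matrix $S^*\#S$ into terms indexed by pairs $(g,j,\nu)$, $(g',j',\nu')$.
The terms with equal indices add up to the identity matrix over $F$.
Each other term is a function of $\xi$, bounded uniformly in $t$, times $e^{i\eta y}$, where
\[ \eta=t^{m(\nu',j')}g'\zeta_{\nu'}-t^{m(\nu,j)}g\zeta_\nu. \]
On the support of such a term, $|\omega\eta|\to\infty$ uniformly as $t\to\infty$.
This follows from \eqref{eq:far1} if the two exponents differ, and from \eqref{eq:far2} if they agree.

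Let $e=\exp(-\eps|y|^2)$, with $\eps>0$ so small that $e\#u$ is close to $u$ in $\fA\otimes\End W$.
Conjugation by $e^{i\eta y}$ translates $y$ by $\pm\omega\eta$. So in each fiber
\[ \|e\#e^{i\eta y}\#u\|=\|e(\,\cdot\pm\omega\eta)\#u\|. \]
Translation of $e$ multiplies $\hat e$ by an oscillating exponential.
One integration by parts in the twisted convolution of $\hat e$ and $\hat u$ shows that this norm is $O(|\omega\eta|^{-1})$, uniformly in $\xi$.
Hence $e\#S^*\#S\#u\to e\#u$ as $t\to\infty$.

Put $u_1=S\#u$ and $u_2=e\#S^*$. These are an invariant row and an invariant column with entries in $\cS$.
For small $\eps$ and large $t$, the product $u_2\#u_1$ is as close to $u$ as we wish.
So $1+u_2(B)u_1(B)$ is Fredholm and has the class of $1+u(B)$.
By \eqref{eq:swap}, the scalar symbol $u'=u_1\#u_2$ has the required properties.
\end{proof}

\section{Symbols with a prescribed class}\label{sec:symbols}

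All $K$-theory in this section has compact supports.
We use Poincar\'e duality $K_G^0(T^*M)\cong K_0^G(M)$, which sends an elliptic symbol to the class of its operator \cite{Ka88}.
For an invariant open set $U$, the image of $K_G^0(T^*U)$ corresponds to the classes that come from compact subsets of $U$.
We say that these classes are \emph{carried by} $U$.

\begin{definition}\label{def:levi}
A \emph{Levi structure} on an invariant open set $U\subset M$ consists of an invariant subbundle $N\subset TU$ of even rank with an invariant orientation, and an invariant nowhere vanishing $1$-form $\theta$ that annihilates $N$.
We require that $G_x\times\{\pm1\}$ act faithfully on $N_x/\ker(d\theta|_{N_x})$ for every $x\in U$.
\end{definition}

For trivial $G$, the last requirement is that $d\theta|_N$ vanish nowhere.
It is unaffected by rescaling $\theta$, so we normalize $|\theta|=1$.

\subsection{Even representatives}

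\begin{lemma}\label{lem:parity}
Let $Y\to O$ be a real $G$-vector bundle of even rank over a manifold, with an invariant orientation.
Let $-1\in\hG$ act on $Y$ by fiberwise negation.
Then the forgetful map $K^1_{\hG}(Y)\to K^1_G(Y)$ is surjective.
\end{lemma}
\begin{proof}
We use the Thom isomorphism in Clifford form \cite[Section~5]{Ka80}.
For any compact group acting on a Euclidean vector bundle $Y$, the algebra $C_0(Y)$ is equivariantly $KK$-equivalent to the graded algebra $\mathcal C$ of sections of the complex Clifford bundle of $Y$ that vanish at infinity.
The equivalence is compatible with restriction to subgroups.

Let $\gamma$ be the oriented volume element, normalized to be a self-adjoint unitary multiplier of $\mathcal C$.
It is $G$-invariant.
As the rank is even, $\gamma$ has even degree, and $-1$ acts on $\mathcal C$ as conjugation by $\gamma$.
So $\mathcal C$ is $\hG$-equivariantly Morita equivalent to the same $G$-algebra with trivial action of $-1$.
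On restriction to $G$ this equivalence is the identity.
For the second action the forgetful map has a section, which lets $-1$ act trivially on a cycle.
\end{proof}

\subsection{Contraction of an elliptic symbol}

\begin{proposition}\label{prop:symbol}
Let $U$ have a Levi structure, and let $\kappa\in K_0^G(M)$ be carried by $U$.
For a suitable choice of the vector fields $V_j$ and $Z$, there is a $\hG$-invariant matrix symbol $u$, whose base support consists of regular points of $\Omega$, such that $1+u(B)$ is Fredholm with class $\kappa$.
\end{proposition}
\begin{proof}
\emph{The vector fields.}
Choose an invariant relatively compact open set $U'\subset U$ that carries $\kappa$.
Over a neighborhood of $\overline{U'}$, embed $N$ isometrically and equivariantly in a trivial bundle with fiber $\RR^s$.
Let $p_N$ be the orthogonal projection onto $N$.
Let $V_j$ be the projection of the $j$th basis vector, and let $Z$ be the vector field dual to $\theta$.
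Multiply all these fields by an invariant cutoff equal to $1$ near $\overline{U'}$, and extend them by zero.

Over $\overline{U'}$, the vector $a(\xi)\in\RR^s$ is the $N$-component of $\xi$.
By \eqref{eq:omega} we have $\omega_{jk}=-d\theta(V_j,V_k)$ on the graph of $\theta$.
So this graph consists of regular points of $\Omega$.

Let $N'$ be the orthogonal complement of $N\oplus\RR\theta$, and let $\xi'$ be the $N'$-component of $\xi$.
Then $(\xi',a)$ are fiber coordinates on the hemisphere bundle $\ell>0$.
Fix a small $\delta>0$ such that the region $|\xi'|\le\delta$, $|a|\le\delta$ over $\overline{U'}$ consists of regular points of $\Omega$.

\emph{An elliptic representative.}
Let $O$ be the open $\delta$-disc bundle of $N'|_{U'}$, and let $Y$ be the pullback of $N$ to $O$.
Identifying $N$ with its open $\delta$-disc bundle makes $Y$ an open subset of $S^*M$.
The cone over $Y$ is a tubular neighborhood of the section $\theta$ in $T^*U'$.
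So suspension and extension by zero give an isomorphism $K_G^1(Y)\cong K_G^0(T^*U')$.
Up to sign, this is the map that assigns to an invertible matrix function on $S^*M$ its symbol class.

By Lemma~\ref{lem:parity}, there are a representation $W$ of $\hG$ and a $\hG$-invariant function $u_0\in C_c^\infty(Y,\End W)$ with the following properties.
The function $1+u_0$ has a pointwise inverse $1+v_0$, and for large $\tau$ the elliptic symbol
\begin{equation}\label{eq:elliptic}
1+u_0(\xi',\tau a),
\end{equation}
extended by $1$ to $S^*M$, has class $\kappa$.

Let $\phi$ be a radial cutoff on $\RR^s$, supported in the open $\delta$-ball and equal to $1$ near $0$.
On the hemisphere bundle put
\[ \tilde u(\xi,y)=\phi(a)\,\phi(y-p_Ny)\,u_0(\xi',p_Ny), \]
and extend by zero. Define $\tilde v$ from $v_0$ in the same way.
The function $\tilde u+\tilde v+\tilde u\tilde v$ vanishes where both $a$ and $y-p_Ny$ are small. Therefore
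\begin{equation}\label{eq:defect}
\tilde u+\tilde v+\tilde u\tilde v=\sum_ja_jf_j+\sum_j(y-p_Ny)_j\,g_j,
\end{equation}
with $f_j,g_j$ smooth and compactly supported over $U'$.

\emph{The homotopy.}
Let $C=\eps B+\tau A$, and consider the family
\[ T_\eps=1+\tilde u(C),\qquad 0\le\eps\le\eps_0. \]
It is bounded and $*$-strongly continuous, so it defines an operator $\mathbf T$ on the Hilbert module $C([0,\eps_0],L^2\otimes W)$.
A strongly continuous family that is uniformly of order $-\frac12$ is compact on this module, since a factor $\Lambda^{-1/4}$ can be split off on each side.
So Proposition~\ref{prop:calculus} holds in the Calkin algebra of the module.
The bound \eqref{eq:L1} holds there as well, with the supremum taken also over $\eps$.

We estimate $\mathbf T(1+\tilde v(C))-1$ in this Calkin algebra, with constants independent of $\tau$.
Replacing $\#_\eps$ by the pointwise product costs $O(\eps_0^2)$. This leaves the quantization of \eqref{eq:defect}.
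For the first sum we use
\[ A_j\equiv(\tau+\eps\Lambda^{1/2})^{-1}C_j. \]
With Proposition~\ref{prop:calculus}(c), it shows that $(a_jf_j)(C)$ has norm $O(\tau^{-1})$.
For the second sum, note that $\sum_k(1-p_N)_{jk}V_k=0$ over $U'$.
So $\sum_k(1-p_N)_{jk}C_k$ has order $-\frac12$ there, and the quantization of $(y-p_Ny)_j\#_\eps g_j$ vanishes in the Calkin algebra.
The second sum therefore contributes $O(\eps_0^2)$.

The product in the opposite order satisfies the same estimates.
For large $\tau$ and small $\eps_0$, the operator $\mathbf T$ is thus invertible modulo compact operators.
It is $G$-invariant, and it commutes with $C(M)$ modulo compact operators by Proposition~\ref{prop:calculus}(a).
So it defines a homotopy of Kasparov cycles, and $[T_0]=[T_{\eps_0}]$.

By Proposition~\ref{prop:calculus}(d), $T_0$ is a compact perturbation of the elliptic operator with symbol \eqref{eq:elliptic}.
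By the same statement and \eqref{eq:Sigma}, $T_{\eps_0}$ is a compact perturbation of $1+\tilde u(\eps_0B)$.
Take $u(\xi,y)=\tilde u(\xi,\eps_0y)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

The last three sections combine to give the following statement.

\begin{theorem}\label{thm:levi}
If $U$ has a Levi structure, then every $\kappa\in K_0^G(M)$ carried by $U$ is the class of a $G$-invariant strongly subelliptic scalar differential operator.
\end{theorem}
\begin{proof}
Propositions~\ref{prop:symbol} and \ref{prop:scalar} give a scalar $\hG$-invariant symbol $u$, with base support in $\Omega$, such that $[1+u(B)]=\kappa$.
Apply Proposition~\ref{prop:approx} with $\delta$ so small that the segment from $1+u(B)$ to $1+q(B)w(B)^{-1}$ consists of Fredholm operators.
Then apply Proposition~\ref{prop:operator}.
\end{proof}

\subsection{Existence of Levi structures}
Let $G$ be trivial.
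We use two theorems of Gromov \cite{Gr86,EM02}.
Every formal solution of an open differential relation is homotopic to a genuine solution in each of the following cases:
\begin{itemize}
\item the manifold is open and the relation is invariant under diffeomorphisms;
\item the relation is of first order and ample.
\end{itemize}
A first order relation is ample if it meets each principal subspace in the empty set, the whole subspace, or the complement of an affine subspace of codimension at least two.

\begin{lemma}\label{lem:existence}
Triangulate $M$, and let $d$ be the largest even integer less than $n$.
\begin{enumerate}
\item[(a)] A neighborhood of the $d$-skeleton has a Levi structure.
\item[(b)] If $n$ is even and $M$ has two independent vector fields, then $M$ has a Levi structure.
\end{enumerate}
\end{lemma}
\begin{proof}
For odd $n$ it suffices to find a $1$-form $\theta$ with $\theta\wedge d\theta$ nowhere zero, and to take $N=\ker\theta$.
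For even $n$ it suffices to find $1$-forms $\theta,\beta$ with $\beta\wedge\theta\wedge d\theta$ nowhere zero, and to take $N=\ker\theta\cap\ker\beta$.
In both cases $N$ has rank $d$ and inherits an orientation.
The two relations are open and invariant under diffeomorphisms.
A formal solution is given by $n-d$ independent $1$-forms and a nowhere zero $2$-form on their common kernel $N$.

(a) Let $U$ be an open regular neighborhood of the $d$-skeleton.
The Stiefel manifold of $(n-d)$-frames in $\RR^n$ is $(d-1)$-connected, so the $1$-forms exist on $U$.
If $d=2$, the bundle $\Lambda^2N^*$ is trivial. If $d\ge4$, its rank exceeds $d$.
In either case it has a nowhere zero section over $U$, and the theorem for open manifolds applies.

(b) The $1$-forms exist by hypothesis.
If $n=4$, the bundle $\Lambda^2N^*$ is trivial. If $n\ge8$, its rank exceeds $n$.
If $n=6$, it is the sum of two oriented bundles of rank $3$, so its Euler class is torsion in $H^6(M;\ZZ)=\ZZ$ and vanishes.
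Thus a formal solution exists in every case.

In the principal subspace of a covector $\eta$, the form $d\theta$ changes by $\eta\wedge\gamma$, with $\gamma$ an arbitrary covector.
The linear map $\gamma\mapsto\beta\wedge\theta\wedge\eta\wedge\gamma$ has rank $0$ or $n-3$.
So the relation is ample for $n\ge6$.
For $n=4$, the same count shows that the relation $\theta\wedge d\theta\ne0$ is ample, as observed by McDuff \cite{McD87}.
Solve it, and take $\beta=*(\theta\wedge d\theta)$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) follows from Lemma~\ref{lem:class} and Proposition~\ref{prop:euler}.

For (b), suppose first that $\mu(\kappa)=0$.
Then $\kappa$ comes from the complement of a point, which has the homotopy type of a complex of dimension at most $n-1$.
So $\kappa$ comes from the $(n-1)$-skeleton.
Attaching cells of odd dimension induces a surjection on $K_0$, so $\kappa$ comes from the $d$-skeleton.
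Lemma~\ref{lem:existence}(a) and Theorem~\ref{thm:levi} give the operator.

If $\mu(\kappa)\ne0$, then $n$ is even and $M$ has two independent vector fields.
We use Lemma~\ref{lem:existence}(b) and Theorem~\ref{thm:levi} with $U=M$.
\end{proof}

\subsection{Contact manifolds}
Let $\theta$ be a contact form, with $H=\ker\theta$ and Reeb field $Z$.
A differential operator $P$ of Heisenberg order $k$ is Heisenberg elliptic if and only if $P$ and $P^*$ each control, in $L^2$ and up to the norm of the function, all products of at most $k$ vector fields tangent to $H$ \cite{HN85,AMY22}.

\begin{proof}[Proof of Theorem~\ref{thm:contact}]
Choose an invariant metric in which $Z$ is a unit normal to $H$.
The stabilizer $G_x$ acts faithfully on $T_xM$ and fixes $Z$, so it acts faithfully on $H_x$.
An element acting as $-1$ on $H_x$ would be an involution whose fixed component through $x$ is a circle.
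So $(H,\theta)$ is a Levi structure on $M$, and the proof of Theorem~\ref{thm:levi} applies to every class.

It remains to make the operator Heisenberg elliptic.
Here $\Sigma=\{\pm\theta\}$, and $\ell=\pm1$ on $\Sigma$.
Let $q$ and $w=1+(h/R)^{2l}$ be the polynomials constructed above. Replace $q$ by
\[ q'=\ell^{2l}-1+\sum_Iq_I(\theta)\,\ell^{2l-|I|/2}\,y^I. \]
The coefficients of $q'-q$ vanish on $\Sigma$, so they are combinations of the $a_j$.
Hence $(q'-q)(B)\in\cP^{-1/2,4l}$, and $(q'-q)(B)w(B)^{-1}$ is compact.
In Proposition~\ref{prop:operator} we may now take $K=2l$, and let $P$ be the average over $G$ of
\[ R^{-2l}\Bigl(\sum_jX_j^2\Bigr)^{2l}+(-iZ)^{2l}+\sum_Iq_I(\theta)\,(-iZ)^{2l-|I|/2}X^I. \]
This operator has Heisenberg order $4l$.
Both $P$ and $P^*$ have domain $H^{2l,4l}$, and $X^I\in\cP^{2l,4l}$ for $|I|\le4l$.
So $P$ is Heisenberg elliptic.
\end{proof}

The approximation argument gives no bound on the order.
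On a contact manifold without a group action, the operator can instead be written down directly.

\begin{proposition}\label{prop:four}
On a closed manifold of dimension $2m+1\ge5$ with a contact form, every element of $K_0(M)$ is the class of a scalar Heisenberg elliptic differential operator of order four.
\end{proposition}
\begin{proof}
Choose a compatible complex structure on $H$.
The Heisenberg symbol acts on two Fock bundles $\bigoplus_k\mathcal F_k^\pm$.
We use the following case of the theorem of Baum and van Erp \cite{BvE14}.
If an order zero symbol acts as an automorphism $f$ on $\mathcal F_2^+$ and as the identity on all other summands, then its class is the Poincar\'e dual of $[f]\in K^1(M)$, up to a fixed sign.

The bundle $\mathcal F_2^+$ has rank $r=m(m+1)/2\ge m+1$.
Since $U(r)\to U(\infty)$ is $2r$-connected, every class in $K^1(M)$ is represented by an automorphism $f$ of $\mathcal F_2^+$.
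Write $f$ as a normally ordered expression in two creation and two annihilation operators.
This gives a fourth order polynomial $Q_f$ in vector fields tangent to $H$.
Its symbol preserves every $\mathcal F_k^\pm$, has norm $O((k+1)^2)$ there, and equals $f$ on $\mathcal F_2^+$.

The sub-Laplacian $\Delta_H$ acts on $\mathcal F_k^\pm$ as $2k+m$.
Choose the sign in $L=\Delta_H\pm i(m+4)Z$ so that $L$ acts as $2k-4$ on $\mathcal F_k^+$.
It then acts as $2k+2m+4$ on $\mathcal F_k^-$.
For a large constant $c$, put
\[ P_f=cL^2+Q_f. \]
The first term dominates on the one-dimensional representations and on every summand except $\mathcal F_2^+$, where $P_f$ acts as $f$.
So $P_f$ is Heisenberg elliptic.

The symbol of $P_1$ is positive, so $P_1$ has class zero.
On the complement of $\mathcal F_2^+$, deform the symbol of $Q_f$ linearly to that of $Q_1$.
This joins $\sigma_H(P_f)\sigma_H(P_1)^{-1}$ to $f\oplus1$ through invertible symbols.
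Poincar\'e duality $K^1(M)\cong K_0(M)$ completes the proof.
\end{proof}

\end{document}
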